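\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}
\newcommand{\F}{{\bf F}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\tE}{\tilde{\cal E}}
\newcommand{\s}{{\cal S}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fq}{{\mathbb F}_q}

\begin{document}
\title{Harmonic analysis on adelic spaces\\ by means of functions of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Osipov and Parshin on the Fourier transform and the two Poisson formulas for complete $C_2$-spaces over a finite field. A test function is regarded as a function on the cosets of all bounded closed subspaces. Its Fourier transform is then given by one integral, and the first Poisson formula is the case where the domain of integration is a point.
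\end{abstract}

\section{Introduction}

The method of Tate and Iwasawa rests on the Fourier transform and the Poisson formula for the adeles of a global field. A.~N.~Parshin posed the problem of carrying this analysis over to surfaces, whose local fields and adelic spaces are no longer locally compact \cite{P}. Over a finite field these spaces belong to the category $C_2$ of D.~V.~Osipov \cite{O}: they have a filtration $F(i)$ with locally compact quotients $F(j)/F(i)$.

Osipov and Parshin \cite{OP1} attached six spaces of functions and distributions to every $C_2$-space. For complete $C_2$-spaces they constructed the Fourier transform and proved two Poisson formulas \cite[Prop.~24, Th.~2, Th.~3]{OP1}, from which they later deduced a Riemann--Roch theorem for surfaces \cite{OP3}. Their proof begins with a calculus of direct and inverse images in dimension one \cite[\S\S4.6--4.8]{OP1}. They next construct eight such operations in dimension two and compare each with the Fourier transform \cite[\S\S5.6, 5.8]{OP1}. Finally, they present each characteristic function both as a direct and as an inverse image. The sequel \cite{OP2} follows the same plan, and we know of no other proof in this generality.

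We prove the same statements, as theorems~\ref{t1}--\ref{t3}, without this calculus. We replace the filtration by the set of all closed subspaces $A$ lying between two of its terms. A test function $f$ becomes a function of cosets $x+A$, and $f(x+A)$ should be thought of as the integral of $f$ over the coset (section~\ref{bs}). The Fourier transform is
\begin{equation}\label{main}
(\F f)(\xi+B^\perp)=\int_{B/A}f(x+A)\,\overline{\psi(\xi(x))},
\end{equation}
where $A\subset B$ is any of our subspaces on which $\xi$ vanishes. One application of the Fubini formula and of one-dimensional Fourier inversion shows that $\F f$ is again a test function (section~\ref{ft}). Now put $\xi=0$ and $A=B=W$. We get
$$(\F f)(W^\perp)=f(W),$$
and this is Poisson formula~I. Poisson formula~II is the case of (\ref{main}) where a character is integrated over a compact open subgroup (section~\ref{pf}).

Section~\ref{one} contains what is needed from dimension one. The only result we quote is the duality of locally compact vector spaces. The classical Poisson formula is not assumed; it is a special case of theorem~\ref{t2}. In section~\ref{compl}, which the theorems do not use, we recover the behaviour of the transform under automorphisms and under direct and inverse images.

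Several ingredients are due to others. Virtual measures were introduced by M.~Kapranov \cite{K}, who built a Fourier transform for spaces such as ${\mathbb R}((t))$ from the transforms on subquotients. He also defined the delta function of an open linearly compact subspace $U$ by means of the zero subquotient $U/U$ \cite[2.4.3]{K}, and we borrow this device. The enlarged filtration appears in \cite[\S5.5.2]{OP1}, where it serves to define a group action. Our normalizations of characteristic functions are those of \cite[\S1]{OP3}. The Fubini argument is classical (cf.\ \cite[Prop.~19]{OP1}), and (\ref{main}) is an analogue of the slice formula for the Radon transform \cite{H}. For the spaces of type $\E$ we pass to the limit as in \cite{OP1} and in A.~Deitmar's paper \cite{D}. That paper treats countable filtrations in all dimensions, with a Poisson formula for a different space of functions. D.~Kazhdan \cite{Kaz} gave another construction of the transform for two-dimensional local fields. Our contribution is to construct the transform on the enlarged filtration from the start, and to read off both Poisson formulas from its definition.

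\section{Notations}

The underlying vector spaces are over $\Fq$. Functions and measures are complex-valued, and $\delta_X$ is the characteristic function of a set $X$. We write $\check f(x)=f(-x)$, and likewise for distributions. Let $\psi$ be a nontrivial character of $\Fq$. For a vector $x$ and a linear functional $\xi$ put
$$\chi_\xi(x)=\chi_x(\xi)=\overline{\psi(\xi(x))}.$$

If $W$ and $A\subset B$ are subspaces of a vector space, the {\em trace} of $W$ on $B/A$ is
$$W_{B/A}=((W\cap B)+A)/A.$$
Traces are transitive: for $A\subset A'\subset B'\subset B$ the trace of $W_{B/A}$ on $B'/A'$ is $W_{B'/A'}$, by the modular law.

\section{One-dimensional case}\label{one}

\subsection{$C_1$-spaces}

A {\em filtered space} $(I,F,V)$ is an increasing family of subspaces $F(i)\subset V$ with union $V$ and intersection $0$. The index set $I$ is partially ordered and directed both upwards and downwards. The space is {\em complete} if $F(j)=\varprojlim_i F(j)/F(i)$ for all $j$. It is a {\em $C_1$-space} if all $F(j)/F(i)$ are finite.

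With the $F(i)$ as neighbourhoods of zero, a complete $C_1$-space $L$ is locally compact. We call its compact open subspaces {\em lattices}. The $F(i)$ are cofinal among lattices in both directions, so only the topology matters. Morphisms are continuous linear maps. An admissible triple is, topologically, $0\to H\to L\to L/H\to0$ with $H$ closed. For closed $A\subset B$ the space $B/A$ is again a complete $C_1$-space, and the trace of a lattice on it is a lattice.

We use the following standard duality \cite[Ch.~II]{L}. The continuous functionals on $L$ form a complete $C_1$-space $\check L$, whose dual is $L$. Passing to annihilators is an inclusion-reversing bijection on closed subspaces and takes lattices to lattices. The dual of $B/A$ is $A^\perp/B^\perp$.

\begin{lemma}\label{tr}
For a lattice $U\subset L$, the annihilator of $U_{B/A}$ is the trace of $U^\perp$ on $A^\perp/B^\perp$.
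\end{lemma}
\begin{proof}
The trace clearly lies in the annihilator. Conversely, take a functional on $B$ that vanishes on $(U\cap B)+A$. Extend it to $B+U$ by zero on $U$, and then linearly to $L$. The extension vanishes on $U+A$, and so it is continuous.
\end{proof}

\subsection{Invariant measures and Fourier transform}

Let $\D(L)$ be the span of the functions $\delta_{a+U}$, where $a\in L$ and $U$ is a lattice, and let $\D'(L)=\D(L)^*$. The translation invariant elements of $\D'(L)$ form the line $\mu(L)$ of Haar measures. A measure $m$ is determined by the volume $m(U)$ of any one lattice.

Let $H\subset L$ be closed, $m_1\in\mu(H)$ and $m_2\in\mu(L/H)$. The iterated integral is an invariant functional, which we denote by $m_1m_2\in\mu(L)$. Thus the Fubini formula holds by definition, and
\begin{equation}\label{vol}
(m_1m_2)(U)=m_1(U_H)\,m_2(U_{L/H}).
\end{equation}
In particular, the product is associative. For $m\ne0$ define the dual measure $\check m\in\mu(\check L)$ by $\check m(U^\perp)=m(U)^{-1}$. It does not depend on $U$, since duality preserves indices of lattices. By (\ref{vol}) and lemma~\ref{tr},
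\begin{equation}\label{dual}
\mbox{the measure dual to } m_1m_2 \mbox{ is } \check m_2\check m_1.
\end{equation}

For $\varphi\in\D(L)$ and $\xi\in\check L$ put $\F_m\varphi(\xi)=m(\varphi\chi_\xi)$.

\begin{lemma}\label{inv}
We have $\F_m\delta_U=m(U)\delta_{U^\perp}$. The map $\F_m$ takes $\D(L)$ to $\D(\check L)$, and $\F_{\check m}\F_m\varphi=\check\varphi$.
\end{lemma}
\begin{proof}
A nontrivial character of a lattice has integral zero. Therefore $\F_m\delta_{a+U}=m(U)\chi_a\delta_{U^\perp}$. The transform of this function at $x$ is $m(U)\int_{U^\perp}\chi_{a+x}\,d\check m=\delta_U(a+x)$.
\end{proof}

\subsection{Spaces of type $\E$}

This subsection is not needed for the Poisson formulas. Let $\E(L)$ be the space of locally constant functions, and $\tE(L)$ the space of functions invariant under some lattice.

A distribution $G$ is the same as a family of functions $G_U(x)=G(\delta_{x+U})$ on the spaces $L/U$, compatible with summation along the fibres of $L/U\to L/U'$ for $U\subset U'$. It belongs to $\tE'(L)$ if every $G_U$ has finite support. It belongs to $\E'(L)$ if it is supported in some lattice $U'$, that is, if $G_U$ is supported in $U'/U$ for all $U\subset U'$. The sum
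$$\langle G,f\rangle=\sum_{x\in L/U}G_U(x)f(x)\qquad(U\mbox{ small})$$
pairs $\tE'$ with $\tE$, and $\E'$ with $\E$. A morphism $\pi$ acts on $\E$ and $\tE$ by $\pi^*f=f\circ\pi$. It acts on $\E'$ and $\tE'$ by summation along fibres, so that $\langle\pi_*G,f\rangle=\langle G,\pi^*f\rangle$.

\begin{lemma}\label{e}
The formula $\F G(\xi)=\langle G,\chi_\xi\rangle$ defines isomorphisms $\tE'(L)\to\E(\check L)$ and $\E'(L)\to\tE(\check L)$. We have $\F\pi_*=\check\pi^*\F$, where $\check\pi$ is the dual morphism. Also $\langle H,\F G\rangle=\langle G,\F H\rangle$ for $G\in\tE'(L)$, $H\in\E'(\check L)$.
\end{lemma}
\begin{proof}
On $U^\perp$ we have $\F G=\sum_xG_U(x)\chi_x$. By lemma~\ref{inv} for $L/U$, this formula is a bijection from finitely supported functions on $L/U$ to $\D(U^\perp)$. It turns summation along fibres into restriction. As the $U^\perp$ exhaust $\check L$, we get the first isomorphism.

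Translating $\F G$ by $\eta\in U^\perp$ multiplies $G_U$ by $\chi_\eta$. Hence $\F G$ is invariant under $(U')^\perp$ exactly when $G$ is supported in $U'$. This gives the second isomorphism.

The formula for $\pi_*$ follows from $\pi^*\chi_\xi=\chi_{\check\pi\xi}$. Finally, if $H$ is supported in $U^\perp$, both pairings equal $\sum_xG_U(x)\langle H,\chi_x\rangle$.
\end{proof}

\section{Two-dimensional case}

\subsection{$C_2$-spaces}

Let $E=(I,F,V)$ be a {\em complete $C_2$-space}. This is a complete filtered space in which every $F(j)/F(i)$ is a complete $C_1$-space, and the triples
$$0\to F(j)/F(i)\to F(k)/F(i)\to F(k)/F(j)\to0,\qquad i\le j\le k,$$
are admissible.

\begin{defin}
The set $\Gr(E)$ consists of the subspaces $A$ such that, for some $i\le j$, we have $F(i)\subset A\subset F(j)$ and $A/F(i)$ is closed in $F(j)/F(i)$. A {\em window} is a pair $A\subset B$ from $\Gr(E)$, written $B/A$. The case $A=B$ is allowed. The windows $F(j)/F(i)$ are called {\em standard}.
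\end{defin}

We say that $B'/A'$ lies inside $B/A$ if $A\subset A'\subset B'\subset B$. The windows form a directed set, in which the standard ones are cofinal. Each window is therefore a complete $C_1$-space. By admissibility its topology does not depend on the standard window containing it.

The dual $C_2$-space $\check E$ is defined as follows \cite[\S\S5.1, 5.4.2]{OP1}. Its underlying space $\check V$ consists of the functionals on $V$ that vanish on some $F(i)$ and are continuous on all $F(j)/F(i)$. It is filtered by the $F(i)^\perp$, and $F(i)^\perp/F(j)^\perp$ is identified with the dual of $F(j)/F(i)$. So $A\mapsto A^\perp$ is a bijection $\Gr(E)\to\Gr(\check E)$, and the windows $B/A$ and $A^\perp/B^\perp$ are dual to each other. The roles of $E$ and $\check E$ are symmetric.

\begin{nt}
This definition presupposes that a continuous functional on a window extends to an element of $\check V$. For countable $I$ one extends it step by step. For arbitrary $I$ the question can be bypassed, because everything below is defined window by window. One may understand by $\check E$ the system of dual windows, and by $W^\perp$ the system of annihilators of the traces of $W$. The proofs are the same.
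\end{nt}

\subsection{Virtual measures}

For $A,B\in\Gr(E)$ choose $C\in\Gr(E)$ contained in both, and put
$$\mu(A|B)=\mu(A/C)^*\otimes\mu(B/C).$$
We write the nonzero elements of this line as fractions $a^{-1}b$. The rule $a^{-1}b=(ca)^{-1}(cb)$, for $0\ne c\in\mu(C/C')$, makes the line independent of $C$. For $A\subset B$ it is $\mu(B/A)$. The product of measures extends to an associative product
$$\mu(A|B)\otimes\mu(B|B')\stackrel{\sim}{\longrightarrow}\mu(A|B'),\qquad(a^{-1}b)(b^{-1}b')=a^{-1}b'.$$

By (\ref{dual}), the map $a^{-1}b\mapsto\check a\,\check b^{-1}$ is well defined. It is linear and respects products. We use it to identify
\begin{equation}\label{id}
\mu(A|B)=\mu(A^\perp|B^\perp).
\end{equation}
Then $\check m=m^{-1}$ for every nonzero measure $m$ on a window.

\subsection{Basic spaces}\label{bs}

Fix a base point $O\in\Gr(E)$, and take $O^\perp$ as the base point of $\check E$. Put
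$$\s(B/A)=\D(B/A)\otimes\mu(A|O).$$
Since $\mu(A|O)=\mu(B/A)\otimes\mu(B|O)$, an element of this space can be integrated without choosing a measure:
$$\int_{B/A}\varphi_0\otimes m\lambda=m(\varphi_0)\,\lambda\in\mu(B|O),\qquad m\in\mu(B/A),\ \lambda\in\mu(B|O).$$
For $A\subset B\subset C$ we have the restriction $r:\s(C/A)\to\s(B/A)$ and the integration
$$s:\s(C/A)\to\s(C/B),\qquad(s\varphi)(x+B)=\int_{y\in B/A}\varphi(x+y).$$
Both are transitive, $s$ by the Fubini formula. They commute, because $s$ is computed coset by coset. So the $\s(B/A)$ form a projective system over the set of windows.

\begin{defin}
The six basic spaces are
\begin{align*}
\D_O(E)&=\varprojlim\s(B/A),&\D'_O(E)&=\varinjlim\s(B/A)^*,\\
\E(E)&=\varprojlim_B\varinjlim_A\E(B/A),&\E'(E)&=\varinjlim_B\varprojlim_A\E'(B/A),\\
\tE(E)&=\varinjlim_A\varprojlim_B\tE(B/A),&\tE'(E)&=\varprojlim_A\varinjlim_B\tE'(B/A).
\end{align*}
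Here $A$ decreases and $B$ increases. In the last two rows the transition maps are $\pi^*$ and $\pi_*$ for the inclusions and projections $\pi$ between windows.
\end{defin}

By cofinality, for $O=F(o)$ these are the spaces of \cite[\S5.3]{OP1}. The two spaces in each row are paired. The pairing is computed in any window where both arguments have components, and we write it in either order.

For $f\in\D_O(E)$, compatibility with $r$ says that the value of its component at $x+A\in B/A$ does not depend on $B$. Thus $f$ is a {\em function of cosets}: it assigns $f(x+A)\in\mu(A|O)$ to every $x\in V$ and $A\in\Gr(E)$. It is locally constant with compact support on each window, and
\begin{equation}\label{coset}
f(x+B)=\int_{y\in B/A}f(x+y+A)\qquad\mbox{for }A\subset B.
\end{equation}

\subsection{Fourier transform}\label{ft}

For $\varphi\in\s(B/A)$ and $\xi\in A^\perp/B^\perp$ put
\begin{equation}\label{win}
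\F\varphi(\xi)=\int_{B/A}\varphi\chi_\xi\ \in\ \mu(B|O)=\mu(B^\perp|O^\perp).
\end{equation}

\begin{prop}\label{key}
The map $\F$ takes $\s(B/A)$ to $\s(A^\perp/B^\perp)$, and
$$\F\F\varphi=\check\varphi,\qquad\F s=r\F,\qquad\F r=s\F.$$
\end{prop}
\begin{proof}
We have $\F(\varphi_0\otimes m\lambda)=\F_m\varphi_0\otimes\lambda$ and $\lambda=\check m\,(m\lambda)$. So the first two claims follow from lemma~\ref{inv}.

Let $A\subset B\subset C$, $\varphi\in\s(C/A)$ and $\xi\in B^\perp/C^\perp$. Then $\chi_\xi$ is constant on the cosets of $B$, and the Fubini formula gives
$$\F s\varphi(\xi)=\int_{C/B}s(\varphi\chi_\xi)=\int_{C/A}\varphi\chi_\xi=\F\varphi(\xi).$$
Thus $\F s=r\F$. Write this identity for $\check E$, and compose it with $\F$ on both sides. The reflection $\F\F$ commutes with $r$, $s$ and $\F$, so it cancels, and we get $s\F=\F r$.
\end{proof}

\begin{Th}[Fourier transform]\label{t1}
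For every complete $C_2$-space $E$, the Fourier transforms on windows induce isomorphisms
\begin{align*}
\D_O(E)&\to\D_{O^\perp}(\check E),&\tE'(E)&\to\E(\check E),&\E(E)&\to\tE'(\check E),\\
\D'_O(E)&\to\D'_{O^\perp}(\check E),&\E'(E)&\to\tE(\check E),&\tE(E)&\to\E'(\check E).
\end{align*}
For $u$ in any of the six spaces on $E$, and $v$ in the space paired with that of $\F u$,
$$\F\F u=\check u,\qquad\langle\F u,v\rangle=\langle u,\F v\rangle.$$
\end{Th}
\begin{proof}
By proposition~\ref{key}, the maps (\ref{win}) form an isomorphism of projective systems. Its limit is the transform on $\D_O(E)$, which is formula (\ref{main}). The transform on $\D'_O(E)$ is the limit of the transposes of $\F:\s(A^\perp/B^\perp)\to\s(B/A)$. Both identities hold on each window, hence in the limit.

The isomorphisms of lemma~\ref{e} commute with the transition maps. They give
$$\tE'(E)=\varprojlim_A\varinjlim_B\tE'(B/A)\simeq\varprojlim_{A^\perp}\varinjlim_{B^\perp}\E(A^\perp/B^\perp)=\E(\check E),$$
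and in the same way $\E'(E)\simeq\tE(\check E)$. By the same lemma, these maps satisfy the second identity and commute with reflection (take $\pi=-1$). In the last column the transform is $\F f=\F^{-1}\check f$, as in dimension one. This gives the first identity for the last two columns. The second identity passes to inverse maps, and reflection preserves the pairings, so it holds for the last column too.
\end{proof}

On standard windows all these maps are the usual one-dimensional transforms. They therefore coincide with the maps of \cite[\S5.4]{OP1}.

\subsection{Two-dimensional Poisson formulas}\label{pf}

We state each formula for a subspace $W\subset V$, and also in the form given in \cite{OP1}. There $O=F(o)$, and $W$ is the underlying space of $E_1$ in an admissible triple of complete $C_2$-spaces
\begin{equation}\label{triple}
0\longrightarrow E_1\stackrel{\alpha}{\longrightarrow}E\stackrel{\beta}{\longrightarrow}E_3\longrightarrow0.
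\end{equation}
In such a triple the $F(i)\cap W$ and the $\beta F(i)$ are terms of the filtrations of $E_1$ and $E_3$, cofinal in both directions. For every standard window $L$ of $E$, the corresponding windows of $E_1$ and $E_3$ form an admissible triple $0\to W_L\to L\to L/W_L\to0$. In the dual triple, $\check E_3$ has underlying space $W^\perp$.

A $C_2$-space is a {\em $cC_2$-space} if the whole space is a term of its filtration, and a {\em $dC_2$-space} if $0$ is a term. It is a {\em $cfC_2$-space} if its standard windows are compact, and a {\em $dfC_2$-space} if they are discrete.

\subsubsection{}
Let $W\in\Gr(E)$. The window $W/W$ is a point, so $\s(W/W)^*=\mu(O|W)$. For $\lambda\in\mu(O|W)$ let $\delta_{W,\lambda}\in\D'_O(E)$ be its class in the inductive limit. Thus
$$\langle\delta_{W,\lambda},f\rangle=\lambda\,f(W).$$

Suppose that in (\ref{triple}) $E_1$ is a $cC_2$-space and $E_3$ is a $dC_2$-space. Then $F(i)\subset W\subset F(j)$ for some $i\le o\le j$, and $W\in\Gr(E)$. Put $P=O\cap W$, and let $\mu\in\mu(W/P)$, $\nu\in\mu(O/P)^*$. The characteristic function $\delta_{E_1,\mu\otimes\nu}$ of \cite[\S5.9.1]{OP1} is the class of
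$$\mu\otimes\nu\in\D'(W/P)\otimes\mu(O|P)=\s(W/P)^*.$$

\begin{Th}[Poisson formula I]\label{t2}
For all $W\in\Gr(E)$ and $\lambda\in\mu(O|W)$,
$$\F(\delta_{W,\lambda})=\delta_{W^\perp,\lambda}.$$
In particular, $\F(\delta_{E_1,\mu\otimes\nu})=\delta_{\check E_3,\nu\otimes\mu}$ if $E_1$ is a $cC_2$-space and $E_3$ is a $dC_2$-space.
\end{Th}
\begin{proof}
On a window consisting of one point, (\ref{win}) is just the identification (\ref{id}), and so is its transpose. This proves the formula.

It remains to translate the notation. Put $Q=O+W$. By admissibility, $W/P$ maps homeomorphically onto the closed subspace $Q/O$ of $F(j)/O$. Hence $Q\in\Gr(E)$, and $Q/P=(O/P)\times(W/P)$ topologically. So $\mu$ also lies in $\mu(O|Q)$, and $\nu$ in $\mu(Q|W)$. We have $\nu\mu=\mu\nu$ in $\mu(O|W)$. Indeed, for $\nu\ne0$ this says that the two iterated integrals $\mu\nu^{-1}$ and $\nu^{-1}\mu$ on the product $Q/P$ agree.

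The functional $\mu\otimes\nu$ is $\varphi\mapsto\nu\mu\int_{W/P}\varphi$, so $\delta_{E_1,\mu\otimes\nu}=\delta_{W,\nu\mu}$. In the dual triple $Q^\perp=O^\perp\cap W^\perp$ takes the place of $P$, so $\delta_{\check E_3,\nu\otimes\mu}=\delta_{W^\perp,\mu\nu}$.
\end{proof}

\begin{nt}
Take a complete $C_1$-space $L$ with the filtration $0\subset L$ and with $O=0$. Then $\delta_{W,\lambda}$ is integration over an arbitrary closed subspace $W$, and we obtain the one-dimensional Poisson formula \cite[Th.~1]{OP1}.
\end{nt}

\subsubsection{}
We call a subspace $W\subset V$ {\em transversal} if its trace on every standard window, and hence on every window, is a lattice. This holds in (\ref{triple}) when $E_1$ is a $cfC_2$-space and $E_3$ is a $dfC_2$-space.

Let $e_{AB}\in\mu(B/A)$ give $W_{B/A}$ volume $1$. By (\ref{vol}), $e_{AB}e_{BC}=e_{AC}$. This rule extends the definition of $e_{AB}\in\mu(A|B)$ to all pairs $A,B$. Put
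$$\delta_W(x+A)=\begin{cases}e_{AO}&\mbox{if $x+A$ meets $W$,}\\0&\mbox{otherwise.}\end{cases}$$
On a window $B/A$ this function is $\delta_U\otimes e_{AB}e_{BO}$, where $U=W_{B/A}$. If $x+B$ misses $W$, both sides of (\ref{coset}) vanish. Otherwise we may take $x\in W$, and both sides equal $e_{BO}$. So $\delta_W\in\D_O(E)$.

The measure $e_{AB}$ is the product of the probability measure on $U$ and the counting measure on the quotient by $U$. Hence, for a triple, $\delta_W$ is the element $\delta_{E_1}$ of \cite[\S5.9.2]{OP1}.

\begin{Th}[Poisson formula II]\label{t3}
If $W$ is transversal, then so is $W^\perp$, and
$$\F(\delta_W)=\delta_{W^\perp}.$$
In particular, $\F(\delta_{E_1})=\delta_{\check E_3}$ if $E_1$ is a $cfC_2$-space and $E_3$ is a $dfC_2$-space.
\end{Th}
\begin{proof}
Let $U=W_{B/A}$. A functional on $V$ that vanishes on $W+A$ lies in $\check V$, because the traces of $W$ are open. So the proof of lemma~\ref{tr} shows that the trace of $W^\perp$ on $A^\perp/B^\perp$ is $U^\perp$. Therefore $W^\perp$ is transversal, and $e_{B^\perp A^\perp}=\check e_{AB}=e_{BA}$. By multiplicativity, $e_{B^\perp O^\perp}=e_{BO}$. Now lemma~\ref{inv} gives
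$$\F(\delta_U\otimes e_{AB}e_{BO})=\delta_{U^\perp}\otimes e_{B^\perp O^\perp},$$
which is the required equality on the window $A^\perp/B^\perp$.
\end{proof}

\section{Further properties of the Fourier transform}\label{compl}

\subsection{Automorphisms}

Let $g$ be an automorphism of $E$. This means that each of $g^{\pm1}$ takes every $F(i)$ to a subspace lying between two terms of the filtration, and that the maps it induces between standard windows are continuous.

Given a window $B/A$, choose standard windows containing $gB/gA$ and $B/A$ so that $g^{-1}$ maps the first to the second. By continuity, $gA$ and $gB$ lie in $\Gr(E)$, and $gB/gA\to B/A$ is continuous. By symmetry it is a homeomorphism. Also $(gA)^\perp=\check g^{-1}A^\perp$.

Our definitions involve only the windows and the base point. Hence $g$ carries the six spaces for $(E,O)$ to those for $(E,gO)$, and $\F g=\check g^{-1}\F$. The base point is changed by the isomorphism $\D_O(E)\otimes\mu(O|O')=\D_{O'}(E)$ and its transpose, which commute with $\F$ by (\ref{win}). The central extension of \cite[\S5.5]{OP1} consists of pairs $(g,a)$ with $0\ne a\in\mu(O|gO)$, acting by the composite of these two operations. So $\F$ intertwines its actions, which is \cite[Prop.~25]{OP1}.

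Since $g$ preserves $\Gr(E)$ and transversality, theorems~\ref{t2} and~\ref{t3} apply to $gW$.

\begin{cons}
Let $g$ be any automorphism of $E$. If $W\in\Gr(E)$ and $\lambda\in\mu(O|gW)$, then $\F(\delta_{gW,\lambda})=\delta_{\check g^{-1}W^\perp,\lambda}$. If $W$ is transversal, then $\F(\delta_{gW})=\delta_{\check g^{-1}W^\perp}$.
\end{cons}

In \cite[Cor.~1, 2]{OP1} it is assumed that $g$ takes terms of the filtration to terms of the filtration (see also the introduction of \cite{OP2}). We do not need this, since our characteristic functions are attached to subspaces.

\subsection{Direct and inverse images}

Consider a triple (\ref{triple}) with base points $O\cap W$, $O=F(o)$ and $\beta O$. On functions of cosets $c$, the four operations of \cite[\S5.6]{OP1} are
\begin{align*}
(\alpha^*f)(c)&=f(\alpha c)&&\mbox{if $E_3$ is a $dC_2$-space,}\\
(\beta_*f)(c)&=f(\beta^{-1}c)&&\mbox{if $E_1$ is a $cC_2$-space,}\\
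(\beta^*f)(c)&=f(\beta c)&&\mbox{if $E_1$ is a $cfC_2$-space,}\\
(\alpha_*f)(c)&=f(\alpha^{-1}c)&&\mbox{if $E_3$ is a $dfC_2$-space,}
\end{align*}
where $f(\emptyset)=0$. The four operations on $\D'$ are their transposes, taken window by window.

In the first two cases, $\alpha$ (resp.\ $\beta^{-1}$) identifies the windows of $E_1$ (resp.\ $E_3$) with some of the windows of $E$, and the operation forgets the others. Here $f$ has base point $O\cap W$ (resp.\ $O+W$). Moving it to $O$ produces the extra line of virtual measures in \cite{OP1}.

In the last two cases it suffices to let $c$ run over the cosets of the $F(i)$. For a standard window $L$, the trace $H=W_L$ is compact (resp.\ open). We identify $\mu(L)$ with $\mu(L/H)$ by direct image (resp.\ with $\mu(H)$ by restriction). Evaluate on a lattice containing $H$ (resp.\ contained in $H$). This shows that the two identifications are dual to each other and, by (\ref{vol}), that they respect products. So they extend to virtual measures, and condition (\ref{coset}) is preserved.

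\begin{prop}[{\cite[Prop.~38]{OP1}}]
Whenever the operations are defined, on $\D$ or on $\D'$,
$$\F\alpha^*=\check\alpha_*\F,\qquad\F\beta_*=\check\beta^*\F,\qquad\F\beta^*=\check\beta_*\F,\qquad\F\alpha_*=\check\alpha^*\F.$$
\end{prop}
\begin{proof}
Consider $\D$ first. We have $(\alpha A)^\perp=\check\alpha^{-1}(A^\perp)$ and $(\beta^{-1}A)^\perp=\check\beta(A^\perp)$. So the first two identities say that $\F$ commutes with forgetting windows, which is clear.

For the third, let $H\subset L$ be compact. The mean of $\chi_\xi$ over $H$ is $\delta_{H^\perp}(\xi)$. Hence the transform of $\varphi\circ\beta$ is $\F\varphi$, extended by zero from $H^\perp$ to $\check L$. The fourth identity follows from the third for the dual triple, by composing with $\F$ on both sides. All four are identities on windows, and their transposes give the statement for $\D'$.
\end{proof}

\end{document}
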